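\documentclass[twocolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{Superfluidity of Four-Component Dipolar Excitons at Arbitrarily Small Spin Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classical field model of two-dimensional excitons with four nearly degenerate spin states. We prove that it has a Berezinskii-Kosterlitz-Thouless phase for every non-zero splitting $\Delta$, as soon as the phase space density $D$ exceeds a threshold of order $\ln^2(k_BT/\Delta)$. Defects are then exponentially rare, while the superfluid phase space density and the exponent of the algebraic coherence equal $D$ and $1/D$ to any prescribed relative accuracy. For the easy-plane Heisenberg magnet, the same proof lowers the best known bound on the critical inverse temperature from a power of the inverse anisotropy to the square of its logarithm.
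\end{abstract}

\maketitle

A planar Bose fluid becomes superfluid when its vortices bind into neutral groups. Its coherence then decays algebraically, as described by the Berezinskii-Kosterlitz-Thouless (BKT) theory \cite{BKT}. For the XY model this phase was established by Fr\"ohlich and Spencer \cite{FS}, and later by other methods \cite{vEL}. With several internal states the question is more delicate, because a vortex can unwind by passing through another component.

Dipolar excitons in GaAs bilayers are precisely in this situation: their two dark and two bright states are split by a few $\mu$eV, well below $k_BT$. Dang \emph{et al.} \cite{Dang} observed that their spatial coherence sets in as photoluminescence defects disappear. They read this as a sign of a BKT mechanism, supported by classical field Monte Carlo calculations giving a critical phase space density $D_c\approx8$. Algebraic temporal coherence was reported afterwards \cite{Dang2}. These finite-size studies leave open whether the order persists at all distances, and how much density it requires when the splitting becomes small.

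The closest rigorous results concern the Heisenberg magnet with an easy-plane anisotropy $\delta$. Dunlop \cite{Dunlop} treated strong anisotropies. Garban and de Montgolfier \cite{GdM}, building on Ref.~\cite{DG}, recently obtained a BKT phase for every $\delta>0$, at inverse temperatures above roughly $\delta^{-6}$. The renormalization group predicts a much lower threshold, of order $\ln(1/\delta)$ \cite{RG}. From the recently posted proofs that the isotropic magnet is always disordered \cite{Polyakov}, Pei \cite{Pei} deduced a lower bound of order $\ln^{1/2}(1/\delta)$.

In this Letter, we prove that the four-component exciton field is a BKT superfluid above a density that grows at most as the squared logarithm of the inverse splitting. We also determine its coherence exponent and superfluid density to leading order. The proof shows that the scarcity of density defects by itself implies quasi-long range order, which is the link suggested by the measurements of Ref.~\cite{Dang}.

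We describe the excitons by a classical field $\psi_x=(\psi^0_x,\dots,\psi^3_x)\in\mathbb{C}^4$ on a square lattice whose spacing, the thermal wavelength $\lambda_T$, is our unit of length. Configurations have weight $e^{-\mathcal S}$, with
\begin{align}
\mathcal S&=\frac12\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\sum_x\Big[V_0(\psi_x)+\sum_{j=1}^3\delta_j|\psi_x^j|^2\Big],\nonumber\\
V_0&=\pi\tilde g\,(|\psi|^2-\rho)^2+\pi\tilde g_{\rm ex}\big(|\psi|^4-|\psi^{\rm T}\psi|^2\big).\label{model}
\end{align}
As in Ref.~\cite{Dang}, the dipolar repulsion is represented by a contact coupling $\tilde g>0$. The chemical potential enters through $\rho=\mu/(\tilde gk_BT)$, and $\delta_j=2\pi\Delta_j/k_BT$ measures the energy of state $j$ above the lowest one. The coupling $\tilde g_{\rm ex}\ge0$ accounts for carrier exchange \cite{Combescot}. Indeed, up to phase conventions $\psi^{\rm T}\psi=2(\psi_{+2}\psi_{-2}-\psi_{+1}\psi_{-1})$, so this term converts two dark excitons into two bright ones.

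The phase space density is $D=2\pi\langle|\psi_x|^2\rangle$, and the coherence at distance $r=|x-y|$ is $g^{(1)}=\langle\psi_x^\dagger\psi_y\rangle/\langle|\psi_x|^2\rangle$. We use periodic squares of side $\Lambda\to\infty$, along any sequence of powers of two on which these quantities converge. If $Z(\alpha)$ is the partition function with a phase twist $\alpha$ across the sample, the superfluid phase space density is \cite{FBJ}
\begin{equation}
D_s=\liminf_{\alpha\to0}\,\liminf_{\Lambda\to\infty}\,\frac{4\pi}{\alpha^2}\ln\frac{Z(0)}{Z(\alpha)}.
\end{equation}
Finally, $\mathcal P$ is the probability that a given plaquette holds a defect, that is, a vortex of $\psi^0$ or a corner where $|\psi^0|^2<(1-\varepsilon)\rho$.

Our main result is the following. \emph{Fix $\tilde g>0$, $\tilde g_{\rm ex}\ge0$, $K\ge1$ and $0<\varepsilon<1$. There are constants $C,c>0$, depending only on these four numbers, such that if $0<\delta\le1$, $\delta\le\delta_j\le K\delta$ and}
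\begin{equation}
\rho\ge C\ln^2(2/\delta),\label{thr}
\end{equation}
\emph{then $|D-2\pi\rho|\le C\sqrt{\ln\rho}$ and, for all $r\ge1$,}
\begin{gather}
c\,r^{-(1+\varepsilon)/D}\le g^{(1)}\le C\,r^{-(1-\varepsilon)/D},\label{g1}\\
(1-\varepsilon)D\le D_s\le D,\label{Ds}\\
\mathcal P\le e^{-cD/\ln(2/\delta)}.\label{P}
\end{gather}
At sufficiently negative $\mu$ the coherence decays exponentially. A transition therefore takes place, and algebraic order holds above a density $D_c=O(\ln^2(2/\delta))$. The power laws (\ref{g1}) also hold for any bright polarization that overlaps the lowest spin state, so they are imprinted in the photoluminescence whenever this state has a bright admixture.

The same proof applies to unit spins with weight $\exp\rho\sum_{\langle xy\rangle}[s^1_xs^1_y+s^2_xs^2_y+(1-\delta)s^3_xs^3_y]$, where $0<\delta\le1/2$ and $\rho$ is now the inverse temperature. Under condition (\ref{thr}), their in-plane correlation is at least $c\,r^{-(1+\varepsilon)/2\pi\rho}$. The anisotropy known to suffice at low temperature thus drops from about $\rho^{-1/6}$ \cite{GdM} to $e^{-c\sqrt\rho}$. Note that our boundary conditions are periodic, whereas those of Ref.~\cite{GdM} are free or fixed.

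The derivation is given in full in the Supplementary Information. We first consider blocks of side $\ell\sim\delta^{-1/2}$, over which the splitting becomes effective. Reflection positivity shows that a block contains a defect with probability at most about $\ell^2e^{-c\rho/\ln\ell}$, which is the origin of (\ref{thr}). At fixed amplitudes, the phase of $\psi^0$ is then at least as ordered as an XY model with holes at the defects, a reduction also used in Ref.~\cite{GdM}. Our estimates do not allow a comparison with independent holes, so the theorem of Ref.~\cite{DG} does not apply.

We therefore give a proof of the BKT phase that only requires the holes to be rare. It starts from the route followed in three dimensions by Garban and Spencer \cite{GS}, who credit its last step to Fr\"ohlich: XY correlations are bounded below by the accuracy with which phases can be reconstructed from noisy measurements of their differences \cite{Nishimori,Abbe}. A related link between reconstruction and the BKT transition appears in Ref.~\cite{GSep}. In two dimensions the noise creates spurious vortices, and we remove them by a local procedure acting on successively larger scales. This hierarchy is inspired by Ref.~\cite{FS} and by multiscale error correction \cite{Abbe,Gacs}.

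To conclude, the near degeneracy of the spin states delays exciton superfluidity by at most a squared logarithm. Let us stress what we have not shown. We do not reach the single logarithm predicted for magnets, nor do we describe the critical point. Our constants are very large, so we neither confirm $D_c\approx8$ nor claim that the densities of Ref.~\cite{Dang} satisfy (\ref{thr}). The result concerns the homogeneous classical field model, and quantum corrections matter quantitatively at strong coupling \cite{Rancon}. Lastly, it does not cover the opposite sign of exchange, expected for large electron-hole separations \cite{Combescot2}.

\bigskip
\noindent{\Large\textbf{Supplementary Information}}

\section{Conventions and known inequalities}

We set $\varepsilon_0=\varepsilon/10$ and $J=(1-\varepsilon_0)\rho$. The constant in (\ref{thr}) is chosen last, so $J$ is as large as needed. Other constants $C,c$ may change from line to line. Distances between bonds or plaquettes are Euclidean distances between their centers. We write $(h,h')=\sum h_eh'_e$ and $|h|^2=(h,h)$, and define $\nabla^\perp$ by $(\curl h,f)=(h,\nabla^\perp f)$ for functions $f$ on plaquettes. We use three known tools.

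\emph{Gaussian domination} \cite{FSS}. For every bond field $h$ with values in $\mathbb R^8$, $\langle e^{(h,\nabla\psi)}\rangle\le e^{|h|^2/2}$.

\emph{Chessboard estimates} \cite{chess}. Tile the torus by closed blocks of side $\ell$, where $2\ell$ divides $\Lambda$. For an event $E$ in one block, let $\|E\|$ be the probability that its mirror images occur in all blocks, raised to the power $\ell^2/\Lambda^2$. Then the images occur in $n$ given blocks with probability at most $\|E\|^n$, and $\|\cup_iE_i\|\le\sum_i\|E_i\|$. For single sites and $f_x\ge0$,
\begin{equation}
\Big\langle\prod_xf_x(\psi_x)\Big\rangle\le\prod_x\Big\langle\prod_yf_x(\psi_y)\Big\rangle^{1/\Lambda^2}.\label{site}
\end{equation}

\emph{Correlation inequalities}. Consider angles with weight $\exp\sum_aJ_a\cos(m_a\cdot\theta-A_a)$, where $J_a\ge0$ and the vectors $m_a$ have integer entries. For integer $m$, the average $\langle\cos m\cdot\theta\rangle_{A=0}$ is non-negative and non-decreasing in each $J_a$ \cite{Ginibre}. Moreover \cite{MMP},
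\begin{equation}
|\langle e^{im\cdot\theta}\rangle_A|\le\langle\cos m\cdot\theta\rangle_{A=0}.\label{MMP}
\end{equation}

We call a family of events attached to bonds or plaquettes \emph{$(L,p)$-rare} if any $n$ of them, at mutual distances larger than $L$, occur together with probability at most $p^n$. The union of two $(L,p^2)$-rare families is $(L,2p)$-rare, since one of the two must account for at least half of the $n$ events.

\section{Density of defects}

Restricting every $\psi_x$ to a ball of radius $\rho^{-2}$ around $(\sqrt\rho,0,0,0)$ gives $Z\ge(c\rho^{-16})^{\Lambda^2}$. Also, $\int e^{-V_0/2}d\psi\le C\rho^4$. By (\ref{site}), any $n$ distinct sites then satisfy
\begin{equation}
\big\langle e^{\sum_{i=1}^n V_0(\psi_{x_i})/2}\big\rangle\le(C\rho^{20})^n.\label{V}
\end{equation}
Jensen's inequality gives $\langle V_0\rangle\le C\ln\rho$, hence
\begin{equation}
\big|\langle|\psi|^2\rangle-\rho\big|\le C\sqrt{\ln\rho}.\label{eos}
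\end{equation}

Let $\mathcal M$ be the set where $V_0=0$. It is a sphere if $\tilde g_{\rm ex}=0$. Otherwise it consists of the real vectors of length $\sqrt\rho$ multiplied by a phase. In both cases the symmetry group of $V_0$ acts transitively on it. Fix a small $\tau>0$. As $V_0/\rho^2$ depends only on $\psi/\sqrt\rho$, there are $\gamma>0$ and $n_\tau$, independent of $\rho$, with two properties. If $V_0\le\gamma\rho^2$, then $\psi$ is within $\tau\sqrt\rho$ of $\mathcal M$; and $\mathcal M$ is covered by $n_\tau$ balls of radius $\tau\sqrt\rho$ centered on it.

Let $\ell$ be the smallest power of two with $\ell\ge2\delta^{-1/2}$, and write $\varphi=(\psi^1,\psi^2,\psi^3)$. In a block with center $z$ we consider the events
\begin{align*}
E_1&:\ V_0(\psi_z)>\gamma\rho^2,\\
E_2&:\ |\psi_y-\psi_z|>\tau\sqrt\rho\ \text{ for some }y,\\
E_3&:\ |\varphi_y|\ge4\tau\sqrt{K\rho}\ \text{ for all }y.
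\end{align*}
Equation (\ref{V}) gives $\|E_1\|\le C\rho^{20}e^{-\gamma\rho^2/2}$.

The event $E_2$ is covered by $16(\ell+1)^2$ events on which one real coordinate of $\pm(\psi_y-\psi_z)$ exceeds $\tau\sqrt{\rho/8}$. This coordinate equals $(h,\nabla\psi)$, where $h$ is a unit current from $z$ to $y$ inside the block with $|h|^2\le C\ln\ell$. A bond belongs to at most two blocks, so the sum of the $n$ mirror images of $h$ has squared norm at most $2nC\ln\ell$. Gaussian domination and Markov's inequality then give $\|E_2\|\le C\ell^2e^{-c\rho/\ln\ell}$.

These two bounds also hold in the symmetric model where all $\delta_j=0$, and under (\ref{thr}) their sum is below $1/2$. Outside $E_1\cup E_2$, the field in the whole block lies within $3\tau\sqrt\rho$ of one of the $n_\tau$ centers. In the symmetric model such an event has the same norm for every center on $\mathcal M$, so by subadditivity this norm is at least $1/2n_\tau$. Taking the center $(\sqrt\rho,0,0,0)$, for which $|\varphi|\le3\tau\sqrt\rho$, we find
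\[
Z/Z_{\rm sym}\ge e^{-9K\delta\tau^2\rho\Lambda^2}(2n_\tau)^{-\Lambda^2/\ell^2}.
\]
In the model (\ref{model}), $E_3$ occurs in all blocks with probability at most $e^{-16K\delta\tau^2\rho\Lambda^2}Z_{\rm sym}/Z$. Since $\delta\ell^2\ge1$, we get $\|E_3\|\le2n_\tau e^{-\tau^2\rho}$. Under (\ref{thr}), therefore,
\begin{equation}
\|E_1\cup E_2\cup E_3\|\le e^{-c\rho/\ln\ell}.\label{bad}
\end{equation}

If none of the three events occurs, then $|\psi|\ge(1-2\tau)\sqrt\rho$ and $|\varphi|\le6\tau\sqrt{K\rho}$ throughout the block. For small $\tau$ this gives $|\psi^0|^2\ge J$. Moreover $\psi^0$ stays in a half-plane, so it has no vortex. As $\ln\ell\le2\ln(2/\delta)$, this proves (\ref{P}).

We now set $J_e=J$ if $|\psi^0|^2\ge J$ at both ends of the bond $e$, and $J_e=0$ otherwise. Let $L_0=\lceil\rho\ell\rceil$ and $M=10^5$. Condition (\ref{thr}) makes $\rho/\ln\ell$ an arbitrarily large multiple of both $\ln\ell$ and $\ln\rho$. Hence (\ref{bad}) yields
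\begin{equation}
\begin{gathered}
\{J_e=0\}\text{ is }(L_0/2,\,L_0^{-M-1})\text{-rare},\\
J\le L_0\le e^{\sqrt J}.
\end{gathered}\label{hyp}
\end{equation}
The lower bounds below use no other information on the amplitudes.

For the magnet we put $\psi^0=\sqrt\rho(s^1+is^2)$ and $\varphi=\sqrt\rho\,s^3$, and we drop $E_1$. The action is the isotropic one plus
\[
\delta\sum_{\langle xy\rangle}\varphi_x\varphi_y=2\delta\sum_x\varphi_x^2-\frac\delta2|\nabla\varphi|^2 .
\]
Rescaling $\varphi$ shows that Gaussian domination holds with $e^{|h|^2}$ on the right. We replace $E_3$ by the two events on which $\pm\varphi\ge4\tau\sqrt\rho$ throughout the block. The anisotropy energy per site is at least $32\delta\tau^2\rho$ when one of them occurs everywhere, and at most $18\delta\tau^2\rho$ when $|\varphi|\le3\tau\sqrt\rho$ everywhere. Thus (\ref{bad}) and (\ref{hyp}) follow as before.

\section{From coherence to phase reconstruction}

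Let us fix all amplitudes $|\psi_x^j|$. The phases then interact through the cosines of $\theta^j_x-\theta^j_y$ and $2\theta_x^j-2\theta_x^{j'}$, all with non-negative couplings. By Ginibre's inequality $G_j=\langle\psi_x^{j*}\psi_y^j\rangle\ge0$, and
\begin{equation}
G_0\ge\E\big[|\psi^0_x||\psi^0_y|\,\langle\cos(\theta_y-\theta_x)\rangle_J\big],\label{red}
\end{equation}
where $\langle\cdot\rangle_J$ is the XY model with couplings $J_e$ and $\E$ averages over amplitudes. The symmetries $\psi^j\to-\psi^j$ cancel all cross correlations. A polarization $\sum_jb_j\psi^j$ therefore has correlation $\sum_j|b_j|^2G_j\ge|b_0|^2G_0$, and it suffices to bound $G_0$ from below.

Given the $J_e$, draw independent uniform angles $\theta_x$ and independent noises $\omega_e\in(-\pi,\pi)$ with densities proportional to $e^{J_e\cos\omega_e}$. Set $A=\nabla\theta+\omega$ modulo $2\pi$. We write $\E_J$ for the average at fixed couplings, and from now on $\E$ includes this average. The density of $A$ is proportional to
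\[
Z_J(A)=\int d\theta\,e^{\sum_eJ_e\cos(\nabla_e\theta-A_e)},
\]
and the law of $\theta$ given $A$ is the corresponding Gibbs measure \cite{Nishimori,GS}. By (\ref{MMP}), every angle $W$ computed from $A$ alone satisfies
\begin{equation}
\langle\cos(\theta_y-\theta_x)\rangle_J\ge\big|\E_J\,e^{i(W-\theta_y+\theta_x)}\big|.\label{est}
\end{equation}

\section{Removing vortices scale by scale}

The data $A$ determine $\curl\omega$ only modulo $2\pi$. Let $F^0$ be its principal value, and let $\omega^0=\omega$. We set $L_{k+1}=L_k^{100}$ and $\sigma^2=(1+\varepsilon_0)/J$. For every $k$ with $L_k\le\Lambda/10$ we construct real fields $F^k\equiv F^0$ and $\omega^k\equiv\omega$ modulo $2\pi$, where $F^k$ \emph{is a function of $F^0$ alone}. The remaining errors are the integer charges $q^k$ defined by
\begin{equation}
F^k=\curl\omega^k+2\pi q^k.\label{q}
\end{equation}
We prove four properties by induction.
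\begin{itemize}
\item[(a)] $F^k$ and $\omega^k$ are odd in $\omega$, are bounded by $L_k$, and depend only on $\omega$ within distance $L_k$.
\item[(b)] $\{q^k_p\ne0\}$ is $(L_k,L_k^{-M})$-rare.
\item[(c)] $\E\,e^{(\omega^k,h)}\le e^{\sigma^2|h|^2/2}$ if $\max|h_e|\le L_k^{-5}$.
\item[(d)] For $k\ge1$, $\{\omega^k_e\ne\omega_e^{k-1}\}$ is $(L_k,L_k^{-100})$-rare.
\end{itemize}
Note that (a) gives $|q^k|\le L_k$, and that (c) gives $\E(\omega^k,h)^2\le\sigma^2|h|^2$ for every $h$.

\emph{Effect of a rare correction.} Suppose that $\xi_e$ is odd in $\omega$, is bounded by $L$ and depends on $\omega$ within distance $L$, and that $\{\xi_e\neq0\}$ is $(L,L^{-100})$-rare. Split the bonds into $\nu\le L^3$ classes, each with mutual distances above $2L$. At fixed couplings, the $\xi_e$ of one class are independent and symmetric. For $\max|h_e|\le L^{-4}$, the bound $\cosh t\le1+t^2$ on $[-1,1]$ gives, within one class,
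\begin{align*}
\E\,e^{\nu\sum h_e\xi_e}&\le\E\prod\big(1+\nu^2L^2h_e^2\,1_{\xi_e\ne0}\big)\\
&\le\prod\big(1+\nu^2L^{-98}h_e^2\big).
\end{align*}
H\"older's inequality over the classes yields $\E e^{(\xi,h)}\le e^{L^{-95}|h|^2}$. Now let a field $\zeta$ obey $\E e^{(\zeta,h)}\le e^{s|h|^2/2}$ for $\max|h_e|\le2L^{-5}$. By H\"older's inequality with exponents $L/(L-1)$ and $L$, the field $\zeta+\xi$ obeys this bound for $\max|h_e|\le L^{-5}$, with
\begin{equation}
s\to sL/(L-1)+2L^{-94}.\label{flow}
\end{equation}

\emph{First scale.} Property (a) is clear. If $q_p^0\ne0$, one of the four bonds of $p$ has $|\omega_e|\ge\pi/4$. When $J_e=J$ this has probability at most $Ce^{-cJ}$, independently for different bonds. The charges are thus $(L_0,4L_0^{-M-1}+Ce^{-cJ})$-rare, which gives (b) by (\ref{hyp}).

On bonds with $J_e=J$ we have $\E_J\omega_e^2=(1+o(1))/J$ and $\E_J\omega_e^4=O(J^{-2})$. The restriction of $\omega$ to these bonds is therefore a field $\zeta$ with $s=(1+\varepsilon_0/2)/J$, and the rest of $\omega$ is a rare correction. At later steps $\omega^k-\omega^{k-1}$ is a rare correction, by (a) and (d). Since $L_0\ge J$, iterating (\ref{flow}) over $L_0,L_1,\dots$ keeps $s\le\sigma^2$. Hence (c) holds at step $0$, and at each later step it follows from (a) and (d).

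\emph{From one scale to the next.} We write $L=L_k$, $L'=L^{100}$, $F=F^k$ and $q=q^k$. By the $a$-clusters of a set we mean its components when points at distance at most $a$ are linked. All choices below are made according to a fixed ordering of the plaquettes.

Let $f_b(t)$ equal $1$ for $t\le b$, $1-\ln(t/b)/\ln L$ for $b\le t\le bL$, and $0$ beyond. A \emph{test} is a function
\[
f_{T,b}(p)=\max_{z\in T}f_b(|p-z|),
\]
where $T$ is a set of at most $300$ plaquettes and $b$ is $L^{10}$ or $L^{17}$. A test has slope at most $1/b$, and $|\nabla^\perp f|^2\le C_0/\ln L$ with an absolute constant $C_0\ge1$. The construction has three steps.

(1) Let $U$ be the union of all such sets $T$ that have diameter at most $L^{12}$ and satisfy $|(F,f_{T,L^{10}})|>\pi$.

(2) In each $2L^{18}$-cluster of $U$ of diameter at most $L^{19}$, choose a maximal subset $T$ with mutual distances above $6L^{12}$. If $T$ has at most $300$ points, place on one of them the integer nearest to $(F,f_{T,L^{17}})/2\pi$, rounding ties towards zero. This defines $\hat q$, and we set $F^{k+1}=F-2\pi\hat q$.

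(3) Consider each $2L^{19}$-cluster of $\operatorname{supp}q\cup\operatorname{supp}\hat q$ that has diameter at most $L^{20}$ and on which $q-\hat q$ sums to zero. Carrying its charges along shortest dual paths to one of its points defines an integer bond field, whose curl is the restriction of $q-\hat q$ to the cluster. We add $2\pi$ times these fields to $\omega^k$ to obtain $\omega^{k+1}$.

Steps (1) and (2) use only $F$. The construction is odd in $\omega$ and has range below $L^{21}$. Counting plaquettes gives $|\hat q|\le L^{38}$ and $|\omega^{k+1}-\omega^k|\le L^{80}$. This proves (a).

Call a location \emph{crowded} if the disk of radius $L^{22}$ around it contains $301$ points of $\operatorname{supp}q$ at mutual distances above $L$. Call it \emph{noisy} if $|(\curl\omega^k,f)|>1$ for some test whose set $T$ lies in this disk. By (b), crowded locations are $(L',L^{301(45-M)})$-rare.

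For noisy locations, there are at most $L^{45\cdot300}$ signed tests in each disk. Choose one in each of $n$ disks whose centers are more than $L'$ apart, and apply (c) to $h=t\sum\pm\nabla^\perp f$ with $t=\ln L/(C_0\sigma^2)$. This is allowed because $t\le J\ln L\le L^2$. All $n$ signed tests then exceed $1$ with probability at most $e^{-nt/2}=L^{-n/(2C_0\sigma^2)}$. For large $J$, both families are therefore $(L',L'^{-2M}/4)$-rare, and their union is $(L',L'^{-M})$-rare.

To obtain (b), it remains to show that $q_p^{k+1}=0$ if $p$ is neither crowded nor noisy. The argument involves only points within $L^{21}$ of $p$. There, $\operatorname{supp}q$ is covered by at most $300$ disks of radius $L$ centered on charges. Its $L^{11}$-clusters, which we call molecules, thus have diameter at most $L^{12}$.

If $T$ consists of the disk centers in one molecule, $f_{T,L^{10}}$ equals $1$ on this molecule and $0$ on all others. By (\ref{q}), a molecule of non-zero total charge gives $|(F,f)|\ge2\pi-1$, so it meets $U$. Conversely, a test whose support contains no charge gives $|(F,f)|\le1$. Hence $U$ lies within $3L^{12}$ of the disk centers, and each of its clusters passes both size conditions of step (2).

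The test used in step (2) equals $1$ on the charged molecules that meet the cluster, and $0$ on the other charged molecules. Neutral molecules contribute to $(q,f)$ at most the product of $\sum|q|$, their diameter and the slope of $f$, which is below $CL^3L^{12}L^{-17}<1/10$. Since $1/10+1/2\pi<1/2$, rounding returns exactly the total charge of the molecules that meet the cluster.

It follows that $q-\hat q$ is a sum of neutral pieces of diameter at most $2L^{19}$. The clusters of step (3) are therefore neutral. They lie within $3L^{12}$ of the disk centers, so their diameter is at most $L^{20}$. Step (3) thus cancels all their charges, and (b) follows.

Finally, $\omega_e^{k+1}\ne\omega^k_e$ requires a point of $\operatorname{supp}q\cup U$ within $2L^{20}$ of $e$. Then either $e$ is noisy, or a charge lies within $L^{22}$ of $e$. The latter events are $(L',L^{45-M})$-rare, and $L^{45-M}\le L'^{-200}/4$. This gives (d) and completes the induction.

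\section{Decay of the spatial coherence}

\emph{Lower bound.} Let $1_\Gamma$ be the unit current along a shortest lattice path $\Gamma$ from $x$ to $y$. Viewing positions as complex numbers, let $u(p)$ be $\pm\frac1{2\pi}\arg\frac{p-x}{p-y}$, with its cut along $\Gamma$ and vanishing at infinity, multiplied by a smooth cutoff between distances $2r$ and $3r$ from $x$. We choose the sign so that the jump across $\Gamma$ cancels in $I=1_\Gamma-\nabla^\perp u$. Let $d_e$ be one plus the distance from $e$ to $\{x,y\}$. Then $I_e=0$ for $d_e>5r$, $|I_e|\le C/d_e$, and
\begin{equation}
\sum_{d_e<R}I_e^2\le\frac1\pi\ln\min(R,r)+C,\label{energy}
\end{equation}
because near each endpoint $I$ is the radial current $1/2\pi d$, up to $O(d^{-2}+r^{-1})$. We choose $W=(A,1_\Gamma)-(F^k,u)$. By (\ref{q}),
\begin{equation}
W-\theta_y+\theta_x\equiv(\omega^k,I)-2\pi(q^k,u)\pmod{2\pi}.\label{W}
\end{equation}

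Set $R_k=L_k^{20}$, $X_k=\sum_{d_e<R_k}I_e\omega_e^k$ and $\chi_k=\E_Je^{iX_k}$, which is real by symmetry. By (d), outside an event $B_k$ of probability at most $L_{k+1}^{-59}$,
\[
X_{k+1}=X_k+Y_k+S_k .
\]
Here $Y_k$ and $S_k$ are the sums of $I_e\omega^k_e$ over $R_k\le d_e<R_k+3L_k$ and over $R_k+3L_k\le d_e<R_{k+1}$, respectively. By (c), $\E|Y_k|\le L_k^{-9}$. By (a), $X_k$ and $S_k$ are independent at fixed couplings.

We next show that $S=S_k$ is nearly Gaussian, by the method of Ref.~\cite{Tikhomirov}. Put $L=L_k$, $v_k=\E_JS^2$ and $H(z)=\E_Je^{zS}$. Let $S'_e$ and $S''_e$ be the parts of $S$ within $2L$ and $4L$ of $e$; both are bounded by $CL^3/d_e$. At fixed couplings, $\omega_e^k$ is centered and independent of $S-S'_e$, while $\omega_e^kS'_e$ is independent of $S-S''_e$. For $|z|\le L$, Taylor expansion gives
\begin{align*}
H'(z)&=\sum_eI_e\,\E_J\big[\omega^k_e(e^{zS}-e^{z(S-S'_e)})\big]\\
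&=z\sum_eI_e\,\E_J[\omega_e^kS'_e]\,\E_Je^{z(S-S''_e)}+\text{error}\\
&=zv_kH(z)+\text{error}.
\end{align*}
Both errors are at most $C|z|^2\,\E_J|e^{zS}|\sum_eL^7d_e^{-3}$, and this last sum is $O(L^{-13})$. Integrating along the imaginary and real axes, we find
\[
H(i)=e^{-v_k/2}+O(L^{-13}),\qquad H(L)\ge\tfrac12e^{L^2v_k/2}.
\]
Let $w_k$ be the sum of $I_e^2$ over the bonds of $S$. Property (c) gives $\E H(L)\le e^{L^2\sigma^2w_k/2}$. Hence $v_k\le\sigma^2w_k+1/L$, except with probability $2e^{-L/2}$.

Fix the first $k_*$ with $L_{k_*}\ge r$, and take $\Lambda\ge10L_{k_*}$. We have $\E X_0^2\le C\sigma^2\ln L_0\le C/\sqrt J$. We apply Markov's inequality to $\E_JX_0^2$, to $\E_J(|Y_k|+2\cdot1_{B_k})$ at level $L_k^{-6}$, and to the conditional probability that $q^{k_*}\neq0$ somewhere on $\operatorname{supp}u$, at level $L_{k_*}^{-2}$. The exceptional probabilities have a small sum. With probability at least $1/2$ over the amplitudes, we thus have $|\psi^0_x|^2,|\psi^0_y|^2\ge J$, $\chi_0\ge1/2$, a conditional probability at most $L_{k_*}^{-2}$ that the last term of (\ref{W}) is non-zero at $k=k_*$, and, for all $k<k_*$,
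\[
v_k\le\sigma^2w_k+1/L_k,\qquad\chi_{k+1}\ge e^{-v_k/2}\chi_k-L_k^{-5}.
\]

On this event, (\ref{energy}) shows that
\[
\Pi_k=\prod_{j<k}e^{-v_j/2}\ge\tfrac12\min(R_k,r)^{-\sigma^2/2\pi}.
\]
In particular $\Pi_{k+1}\ge1/L_k$, so that $\chi_{k+1}/\Pi_{k+1}\ge\chi_k/\Pi_k-L_k^{-4}$. Therefore $\chi_{k_*}\ge r^{-\sigma^2/2\pi}/8$. Since $X_{k_*}=(\omega^{k_*},I)$, Eqs.~(\ref{red}), (\ref{est}) and (\ref{W}) give
\begin{equation}
G_0\ge\frac J{32}\,r^{-\sigma^2/2\pi}.
\end{equation}
By (\ref{eos}), $\sigma^2/2\pi\le(1+\varepsilon)/D$. This proves the lower bound in (\ref{g1}), and likewise the bound for the magnet.

\emph{Upper bound.} We follow McBryan and Spencer \cite{MS}. An imaginary shift $ia_z$ of the common phase of the four components gives
\[
\langle\psi_x^\dagger\psi_y\rangle\le e^{a_y-a_x}\big\langle|\psi_x||\psi_y|\,e^{\sum_zt_z|\psi_z|^2}\big\rangle,
\]
where $t_z=\frac12\sum_{e\ni z}(\cosh\nabla_ea-1)$. A uniform factor $e^{t|\psi|^2}$ only shifts $\rho$, so (\ref{site}) implies
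\begin{equation}
\big\langle e^{\sum t_z|\psi_z|^2}\big\rangle\le\exp\sum_zt_z\langle|\psi|^2\rangle_{\rho+t_z/2\pi\tilde g}.\label{tilt}
\end{equation}
For $t_z\le1$, these densities are below $\rho'=\rho+C\sqrt{\ln\rho}$. The two prefactors are absorbed using $|\psi|\le\sqrt\rho\,e^{|\psi|^2/\rho}$. We take $a=(a^x-a^y)/2\pi\rho'$, with $a^x_z=\max\{0,\ln[r/(2+2|z-x|)]\}$. Up to bounded terms, $a_x-a_y=\ln r/\pi\rho'$ and $\rho'\sum t_z=\ln r/2\pi\rho'$. Hence $g^{(1)}\le Cr^{-1/2\pi\rho'}$, which completes (\ref{g1}).

\emph{Normal phase.} For $\rho<0$, rescaling $\psi$ in the partition function gives $\langle|\psi|^2\rangle\le2/\pi\tilde g|\rho|$. Taking $t_z=\pi\tilde g|\rho|$ in (\ref{tilt}), the product of $|\psi|^2$ over $n$ distinct sites has mean at most $(C/|\rho|)^n$. Declare each bond $zz'$ open with probability
\[
1-e^{-|\psi_z||\psi_{z'}|-{\rm Re}\,\psi_z^\dagger\psi_{z'}}\le2|\psi_z||\psi_{z'}|.
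\]
Reversing the sign of $\psi$ on an open cluster preserves the joint weight, so only configurations connecting $x$ to $y$ contribute to the coherence. Summing over self-avoiding paths gives $\langle\psi_x^\dagger\psi_y\rangle\le\sum_{n\ge r}(C/|\rho|)^{n+1}$, which decays exponentially for large $|\rho|$.

\section{Superfluid density}

We also write $\alpha$ for the curl-free bond field equal to $\alpha$ on the bonds crossing one vertical line. At fixed amplitudes, (\ref{MMP}) shows that the derivative of $\ln[Z(\alpha)/Z(0)]$ with respect to any coupling is non-positive. Lowering the couplings thus gives
\[
Z(\alpha)/Z(0)\le\E[Z_J(\alpha)/Z_J(0)].
\]
Writing two copies of the angles as $\Phi\pm\Phi'$, we have
\begin{multline*}
Z_J(B+B')Z_J(B-B')\\
=\int d\Phi\,d\Phi'\,e^{2\sum_eJ_e\cos(\nabla_e\Phi-B_e)\cos(\nabla_e\Phi'-B'_e)}.
\end{multline*}
Expanding the exponential shows that this is a positive semidefinite kernel in $(B,B')$. The Cauchy-Schwarz inequality with $B,B'=(A\pm\alpha)/2$ then yields
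\[
Z_J(A)^2Z_J(\alpha)^2\le Z_J(A+\alpha)Z_J(A-\alpha)Z_J(0)^2,
\]
the XY analogue of an inequality for Gaussian lattice sums \cite{RSD}. We take the square root, integrate over $A$ and use Cauchy-Schwarz again. For any angle $W(A)$ and any real $t$, this gives
\[
\Big[\frac{Z_J(\alpha)}{Z_J(0)}\Big]^2\le\E_Je^{-t\sin W(A+\alpha)}\;\E_Je^{t\sin W(A-\alpha)}.
\]

Let $\Gamma$ now be a horizontal loop around the torus. Let $I$ equal $1/\Lambda$ on horizontal bonds and zero on vertical ones, so that $|I|^2=1$ and $1_\Gamma-I=\nabla^\perp u$ for a sawtooth function $u$. We take $W=(A,1_\Gamma)-(F^k,u)$ with the largest allowed $k$. Then $W(A\pm\alpha)=W\pm\alpha$, and $W$ is odd in $\omega$. The two factors above are thus equal, and
\[
Z(\alpha)/Z(0)\le\E\,e^{-t\sin(W+\alpha)}.
\]
Moreover $W\equiv(\omega^k,I)$, except with probability $\Lambda^2L_k^{-M}$. This tends to zero because $L_k^{100}>\Lambda/10$. By (c), $\E\cos W\ge1-\sigma^2/2-o(1)$ and $\E\sin^2W\le\sigma^2+o(1)$. Expanding with $t=\alpha/\sigma^2$, we obtain
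\[
\limsup_{\Lambda\to\infty}\frac{Z(\alpha)}{Z(0)}\le1-\frac{\alpha^2}2(\sigma^{-2}-1)+O(\alpha^3).
\]
Therefore $D_s\ge2\pi(\sigma^{-2}-1)\ge(1-\varepsilon)D$. Conversely, spreading the twist evenly and applying Jensen's inequality gives $\ln[Z(0)/Z(\alpha)]\le\alpha^2\langle|\psi|^2\rangle/2$. Hence $D_s\le D$, which completes (\ref{Ds}).

\begin{thebibliography}{99}
\bibitem{BKT} V. L. Berezinskii, Sov. Phys. JETP \textbf{34}, 610 (1972); J. M. Kosterlitz and D. J. Thouless, J. Phys. C \textbf{6}, 1181 (1973).
\bibitem{FS} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. \textbf{81}, 527 (1981).
\bibitem{vEL} D. van Engelenburg and M. Lis, Commun. Math. Phys. \textbf{399}, 85 (2023).
\bibitem{Dang} S. Dang, R. Anankine, C. Gomez, A. Lema\^itre, M. Holzmann and F. Dubin, Phys. Rev. Lett. \textbf{122}, 117402 (2019), arXiv:1805.07982.
\bibitem{Dang2} S. Dang \emph{et al.}, arXiv:2001.01309.
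\bibitem{Dunlop} F. Dunlop, J. Stat. Phys. \textbf{41}, 733 (1985).
\bibitem{GdM} C. Garban and N. de Montgolfier, arXiv:2610.16824.
\bibitem{DG} P. Dario and C. Garban, arXiv:2311.16546.
\bibitem{RG} S. B. Khokhlachev, Sov. Phys. JETP \textbf{43}, 137 (1976); S. Hikami and T. Tsuneto, Prog. Theor. Phys. \textbf{63}, 387 (1980).
\bibitem{Polyakov} OpenAI, \emph{Exponential decay in two-dimensional classical O(n) models}, preprint (2026); J. Ding, F. Huang and P. Yang, arXiv:2611.04908.
\bibitem{Pei} Y. R. Pei, arXiv:2611.01532.
\bibitem{Combescot} M. Combescot, O. Betbeder-Matibet and R. Combescot, arXiv:0706.2419.
\bibitem{FBJ} M. E. Fisher, M. N. Barber and D. Jasnow, Phys. Rev. A \textbf{8}, 1111 (1973).
\bibitem{GS} C. Garban and T. Spencer, arXiv:2109.01617.
\bibitem{Nishimori} H. Nishimori, Prog. Theor. Phys. \textbf{66}, 1169 (1981).
\bibitem{Abbe} E. Abbe, L. Massouli\'e, A. Montanari, A. Sly and N. Srivastava, arXiv:1706.08561.
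\bibitem{GSep} C. Garban and A. Sep\'ulveda, \emph{Statistical reconstruction of the Gaussian free field and KT transition}, preprint (2020).
\bibitem{Gacs} P. G\'acs, J. Comput. Syst. Sci. \textbf{32}, 15 (1986); S. Bravyi and J. Haah, Phys. Rev. Lett. \textbf{111}, 200501 (2013).
\bibitem{Rancon} Y. Rabahi, I. Balog and A. Ran\c{c}on, arXiv:2611.30407.
\bibitem{Combescot2} M. Combescot, R. Combescot, M. Alloing and F. Dubin, arXiv:1409.3747.
\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, Commun. Math. Phys. \textbf{50}, 79 (1976).
\bibitem{chess} J. Fr\"ohlich and E. H. Lieb, Commun. Math. Phys. \textbf{60}, 233 (1978); J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, \emph{ibid.} \textbf{62}, 1 (1978); M. Biskup, Lecture Notes in Math. \textbf{1970}, 1 (2009).
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{MMP} A. Messager, S. Miracle-Sole and C. Pfister, Commun. Math. Phys. \textbf{58}, 19 (1978); see also the appendix of Ref.~\cite{GS}.
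\bibitem{Tikhomirov} A. N. Tikhomirov, Theory Probab. Appl. \textbf{25}, 790 (1980).
\bibitem{MS} O. A. McBryan and T. Spencer, Commun. Math. Phys. \textbf{53}, 299 (1977).
\bibitem{RSD} O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. \textbf{31}, 749 (2017).
\end{thebibliography}

\end{document}
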